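\documentclass[preprint,sort&compress,final,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Proof{\noindent{\bf Proof.}~}
\def\qed{\hfill$\square$\smallskip}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}

\journal{\empty}

\begin{document}

\begin{frontmatter}

\title{A short proof of the boundedness of solutions for polynomial potentials with coefficients of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the periodic Duffing equation
$$
\ddot{x}+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0
$$
has only bounded solutions, infinitely many of them quasi-periodic, if $p_i$ is continuous for $i\le 1+n/2$, $C^1$ for $1+n/2<i\le 1+3n/2$, and $C^2$ for larger $i$. For $n=1,2$ this is the theorem stated by Li, Liu and Sun. For $n\ge3$ their statement is false, and our main lemma also yields an explicit counterexample. The thresholds are due to Lai; the contribution here is the simpler proof.
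\end{abstract}

\end{frontmatter}

\section{Introduction}

The subject of this paper is Duffing's equation
\begin{equation}\label{Duffing}
\ddot{x}+x^{2n+1}+\sum_{i=0}^{2n}p_i(t)x^i=0,\qquad n\ge 1,
\end{equation}
with real coefficients on $\mathbb{S}=\mathbb{R}/\mathbb{Z}$, and the smoothness of the $p_i$ that is needed to keep every solution bounded.

The question goes back to Littlewood \cite{Littlewood}. Morris \cite{Morris} settled it for $\ddot x+2x^3=p(t)$ by means of Moser's twist theorem \cite{Moser}, and Dieckerhoff and Zehnder \cite{DZ} treated Eq.(\ref{Duffing}) with very smooth coefficients. Their hypothesis was lowered to $C^{5+\epsilon}$ by Laederich and Levi \cite{LL}, and to $C^2$ for $i>n$ and $C^1$ for $i\le n$ by Wang and You \cite{WY} and Yuan \cite{Yuan98}. Liu \cite{Liu} showed that continuity is enough when only $p_0,p_1$ are present. In the other direction, Levi and You \cite{LY} found unbounded solutions for a discontinuous coefficient, and Wang \cite{Wang} for a continuous coefficient of degree $i\ge n+2$.

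In 2017, Li, Liu and Sun \cite[Theorem 1.1]{LLS} stated that, for every $n$, all solutions are bounded and infinitely many are quasi-periodic as soon as
\begin{equation}\label{claim}
p_i\in C^0(\mathbb{S})\quad(0\le i\le n),\qquad p_i\in C^1(\mathbb{S})\quad(n<i\le 2n).
\end{equation}
Recently Lai \cite{Lai} determined the sharp H\"older or Lebesgue regularity in each degree $i\ge2$. By his results, (\ref{claim}) implies boundedness for $n=1,2$ and does not for any $n\ge3$. So \emph{the statement of \cite{LLS} cannot be proved for all $n$, because it is false}. The same applies to the stronger statement in \cite{Yuan17}. The argument in \cite{LLS} breaks down in its last step: the error $\epsilon$ of a Fej\'er approximation is set equal to a power of the scale parameter, although the preceding transformations and constants were obtained for fixed $\epsilon$.

Our purpose is to prove, as simply as we can, the following corrected statement. For $n=1,2$ its hypothesis is exactly (\ref{claim}).

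\begin{theorem}\label{B}
Suppose that
$$
p_i\in\begin{cases}
C^0(\mathbb{S}),& 0\le i\le 1+n/2,\\
C^1(\mathbb{S}),& 1+n/2<i\le 1+3n/2,\\
C^2(\mathbb{S}),& 1+3n/2<i\le 2n.
\end{cases}
$$
Then each solution of Eq.(\ref{Duffing}) is defined on $\mathbb{R}$ and satisfies
$$
\sup_{t\in\mathbb{R}}\,(|x(t)|+|\dot x(t)|)<+\infty,
$$
and infinitely many solutions are quasi-periodic.
\end{theorem}

The main lemma of the proof also shows that the correction is necessary. For $n\ge3$ one may take $i=n$ in the next theorem, and then (\ref{claim}) holds.

\begin{theorem}\label{C}
Let $1+n/2<i\le n$, and choose $b$ with $3n<(2i-n-2)(b+1)<4n$. Define $p\in C^0(\mathbb{S})$ by
$$
p(t)=(1-t)\sin\frac{2\pi}{(1-t)^{b}},\qquad 0\le t<1.
$$
Then $\ddot x+x^{2n+1}+p(t)x^i=0$ has a solution with $|x(t)|+|\dot x(t)|\to\infty$ as $t\to+\infty$. An example is $n=i=3$, $b=9$.
\end{theorem}

The boundedness in Theorem \ref{B} is a case of \cite[Theorem 2]{Lai}, and \cite[Theorem 3]{Lai} shows that the order of differentiability cannot be lowered by one in any degree. We do not reprove Lai's fractional and Lebesgue results. Two ideas used below are in his paper: invariant curves are sought only in annuli selected by a mean square estimate, and the force accumulated along a reference orbit is subtracted from the radial variable. His examples also use coefficients of the form $t^a\cos(t^{-b})$, together with the nested interval argument of \cite{LY}.

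The proof of boundedness is simpler than his in three respects.
\begin{itemize}
\item We do the averaging of \cite{DZ} on Laurent series at infinity. This gives one normal form for all energies. It replaces the Fourier truncation at each scale, the frozen action-angle variables and the multiplier estimate \cite[Proposition 2.1, Lemma 2.5]{Lai}.
\item We allow complex initial values. One supremum estimate along one reference frequency then suffices. It replaces the $C^6$ bounds, the Sobolev embedding in the frequency and the $C^4$ estimates of the flow \cite[Propositions 2.2, 2.3, Lemma 2.6]{Lai}.
\item We test only integer rotation numbers. Bessel's inequality and the divergence of $\sum 1/N$ then select the annuli, borderline degrees included. This replaces the oscillatory integral operator of \cite[Lemma 2.4]{Lai}.
\end{itemize}
The only substantial result quoted for Theorem \ref{B} is the classical analytic twist theorem.

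Section 2 contains a twist theorem for flows with a large twist. Theorem \ref{B} is deduced from it in Section 3, and Theorem \ref{C} is proved in Section 4.

\section{A large twist theorem for flows}

Write $e(u)=\exp(2\pi\sqrt{-1}\,u)$, and let $[f]$ be the mean of $f$ over $\theta\in\mathbb{S}$. Consider the system
\begin{equation}\label{S}
\left\{\begin{array}{l}
\dot\theta=\Omega(\omega,t)+E_1(\theta,\omega,t),\\[0.2cm]
\dot\omega=\sum_j\omega^{\sigma_j}f_j(\theta,t)+E_2(\theta,\omega,t),
\end{array}\right.
\qquad \Omega=\omega+\sum_k\omega^{\tau_k}g_k(t),
\end{equation}
on the domain $|\Im\theta|<5\rho$, $\Re\omega>\omega_*>0$, $t\in\mathbb{S}$, under the following hypotheses.
\begin{itemize}
\item[(a)] The sums are finite, $\sigma_j,\tau_k\in[0,1)$, and the $g_k\in C^1(\mathbb{S})$ are real.
\item[(b)] $f_j,E_1,E_2$ are bounded and continuous, holomorphic in $(\theta,\omega)$, of period $1$ in $\theta$, and real for real arguments.
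\item[(c)] $[f_j]=0$, and $E_1,E_2\to0$ uniformly as $|\omega|\to\infty$.
\end{itemize}
We say that (\ref{S}) has the \emph{intersection property} if every real closed curve $\omega=\psi(\theta)$ on which the time-one map is defined meets its image.

\begin{theorem}\label{A}
Suppose that (\ref{S}) has the intersection property and that all $\sigma_j\le\frac12$. Then above any level $\omega=\mathrm{const}$ the time-one map has an invariant Jordan curve which winds once around the cylinder, and on which the map is conjugate to an irrational rotation.
\end{theorem}

\begin{remark}
In the variable $\omega/N\in[1,2]$ the twist has size $N$, and the radial force may have size $N^{-1/2}$. The large twist theorem of \cite{LLS}, which we do not use, concerns mappings with a radial perturbation $O(N^{-2})$.
\end{remark}

We shall reduce Theorem \ref{A} to Moser's theorem, in the analytic form of \cite[\S\S32--33]{SM}, on the fixed domain
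$$
D:\quad |\Im\varphi|<\rho,\qquad |J|<3,\quad |\Im J|<\rho .
$$

\begin{theorem}[Moser]\label{M}
There is $\epsilon_0=\epsilon_0(\rho)>0$ with the following property. Let
$$
\varphi_1=\varphi+J+f(\varphi,J),\qquad J_1=J+g(\varphi,J),
$$
where $f,g$ are holomorphic in $D$, of period $1$ in $\varphi$, real for real arguments, and $|f|+|g|<\epsilon_0$ in $D$. Assume that every closed curve $J=\psi(\varphi)$ in the real annulus $|J|\le1$ meets its image. Then this annulus contains an invariant Jordan curve which winds once around it, and on which the mapping is conjugate to an irrational rotation.
\end{theorem}

Increase $\omega_*$ so that $\frac12\le\partial_\omega\Omega\le2$ for real $\omega>\omega_*$. For each integer $N\ge N_0$, with $N_0$ large, there is then exactly one real $\omega_N>\omega_*$ for which
$$
\Theta_N(t):=\int_0^t\Omega(\omega_N,s)\,ds\quad\mbox{satisfies}\quad\Theta_N(1)=N,
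$$
and $\omega_N/N\to1$. Put
$$
W_N(\varphi,t)=\sum_j\omega_N^{\sigma_j}\int_0^t f_j(\varphi+\Theta_N(s),s)\,ds,\qquad
w_N(t)=\sup_{|\Im\varphi|\le4\rho}|W_N(\varphi,t)|.
$$
Below, $\|\cdot\|$ is the norm of $L^2(0,1)$, and $c,C$ are positive constants independent of $N$. The first lemma describes the time-one map. It does not require $\sigma_j\le\frac12$.

\begin{lemma}\label{map}
Let $N\to\infty$ through a set of integers along which $\|w_N\|\to0$. For large $N$ and all $(\varphi_0,J_0)\in D$, the solution of (\ref{S}) starting at $(\varphi_0,\omega_N+J_0)$ exists for $0\le t\le 1$, and $\omega(t)=N+o(N)$ there. Its value $(N+\varphi_1,\omega_N+J_1)$ at $t=1$ satisfies
\begin{equation}\label{P}
\varphi_1=\varphi_0+J_0+o(1),\qquad J_1=J_0+W_N(\varphi_1,1)+o(1).
\end{equation}
All error terms are uniform in $D$.
\end{lemma}

\Proof Along the solution set
$$
\varphi=\theta-\Theta_N(t),\qquad z=\omega-\omega_N-W_N(\varphi,t),
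$$
so that $(\varphi,z)=(\varphi_0,J_0)$ at $t=0$. We follow the solution as long as $t\le1$ and
\begin{equation}\label{box}
|z|\le4,\qquad|\Im\varphi|\le3\rho .
\end{equation}
During this time $|\omega-\omega_N|\le4+w_N(t)=o(N)$, because all $\sigma_j<1$. Hence $\omega^\sigma-\omega_N^\sigma=o(1)(\omega-\omega_N)$ for each fixed $\sigma<1$, and (\ref{S}) gives
\begin{align*}
\dot\varphi&=\Omega(\omega,t)-\Omega(\omega_N,t)+E_1=(1+o(1))(z+W_N)+o(1),\\
\dot z&=\sum_j(\omega^{\sigma_j}-\omega_N^{\sigma_j})f_j(\theta,t)+E_2-\partial_\varphi W_N\cdot\dot\varphi .
\end{align*}
By Cauchy's estimate $|\partial_\varphi W_N|\le w_N/\rho$. Therefore
$$
|\dot\varphi-z|\le2w_N+o(1),\qquad|\dot z|\le C(w_N+w_N^2)+o(1).
$$
The integrals of both right sides over $[0,1]$ tend to zero. Thus $z=J_0+o(1)$, and then $\varphi=\varphi_0+tJ_0+o(1)$. In particular $|z|\le3+o(1)$ and $|\Im\varphi|\le2\rho+o(1)$. For large $N$ the solution therefore never reaches the boundary of (\ref{box}) and exists up to $t=1$, where we obtain (\ref{P}).\qed

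The second lemma is Bessel's inequality for the phases $\Theta_N$. When $\Omega=\omega$ it is the usual one. The passage from the Gram matrix to the inequality is classical; see for example \cite{Bombieri}.

\begin{lemma}\label{Bessel}
There is a constant $B$ such that for all integers $m\ne0$ and all $u\in L^2(0,1)$,
$$
\sum_{N\ge N_0}\Big|\int_0^1u\,e(m\Theta_N)\,dt\Big|^2\le B\|u\|^2 .
$$
\end{lemma}

\Proof Let $N>M\ge N_0$, $\Psi=\Theta_N-\Theta_M$ and $\Delta=\omega_N-\omega_M$. The bounds on $\partial_\omega\Omega$ give $\Delta\ge(N-M)/2$ and $\Psi'\ge\Delta/2$. Fix $\tau\in[0,1)$ with $\tau\ge\tau_k$ for all $k$. Since $0\le\omega_N^{\tau_k}-\omega_M^{\tau_k}\le\Delta^{\tau_k}$, we have $|\Psi''|\le C\Delta^\tau$. Both $e(m\Psi)$ and $\Psi'$ have period $1$, so integration by parts leaves no boundary term, and
$$
\Big|\int_0^1e(m\Psi)\,dt\Big|\le\frac1{2\pi|m|}\int_0^1\frac{|\Psi''|}{(\Psi')^2}\,dt\le C(N-M)^{\tau-2}.
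$$
As $\tau<1$, the absolute row sums of the Gram matrix of the functions $e(m\Theta_N)$ are at most some $B$ independent of $m$. Hence $\|\sum a_Ne(m\Theta_N)\|^2\le B\sum|a_N|^2$ for finite sums, and the lemma follows by duality.\qed

\noindent{\bf Proof of Theorem \ref{A}.}~By (b) and (c), $f_j=\sum_{m\ne0}f_{jm}(t)e(m\theta)$ with $|f_{jm}|\le C\exp(-10\pi\rho|m|)$. Since $\sigma_j\le\frac12$,
$$
\frac{w_N(t)}{\sqrt N}\le C\sum_j\sum_{m\ne0}\exp(8\pi\rho|m|)\,\Big|\int_0^tf_{jm}\,e(m\Theta_N)\,ds\Big| .
$$
Take the $\ell^2$ norm in $N$ and apply Lemma \ref{Bessel} to each $f_{jm}\mathbf{1}_{[0,t]}$. This gives $\sum_N w_N(t)^2/N\le C$ uniformly for $0\le t\le1$. Consequently
$$
\sum_{N\ge N_0}\frac{w_N(1)^2+\|w_N\|^2}{N}<+\infty .
$$
Because $\sum1/N$ diverges, $w_N(1)+\|w_N\|\to0$ along some sequence of integers $N\to\infty$. Along it, Lemma \ref{map} shows that the time-one map is
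$$
\varphi_1=\varphi_0+J_0+o(1),\qquad J_1=J_0+o(1),
$$
uniformly in $D$. The error terms are holomorphic, since solutions depend holomorphically on their initial values. They are also periodic in $\varphi_0$ and real for real arguments. So Theorem \ref{M} gives the required curve in $|\omega-\omega_N|\le1$ for every large $N$ of the sequence.\qed

\section{The proof of Theorem \ref{B}}

We begin with the usual polar coordinates. Let $(X,Y)$ be a solution of $X'=Y$, $Y'=-X^{2n+1}$ whose amplitude is scaled to make its minimal period $1$. It is real analytic, and $a=X^{2n+2}+(n+1)Y^2$ is a positive constant. With $y=\dot x$, the formulas
$$
x=rX(\theta),\qquad y=r^{n+1}Y(\theta)
$$
define a diffeomorphism from $\mathbb{S}\times(0,\infty)$ onto $\mathbb{R}^2\setminus\{0\}$, and $dx\wedge dy=a\,d\theta\wedge dI$ with $I=r^{n+2}/(n+2)$. Thus Eq.(\ref{Duffing}) becomes
\begin{equation}\label{Ham}
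\dot\theta=r^{-n-1}H_r,\qquad\dot r=-r^{-n-1}H_\theta,
\end{equation}
where
\begin{equation}\label{H0}
H=\frac{r^{2n+2}}{2n+2}+\sum_{i=0}^{2n}r^{i+1}\,\frac{p_i(t)X(\theta)^{i+1}}{a(i+1)} .
\end{equation}

Let $\mathcal A^k$ be the algebra of real functions $h(\theta,t)$ on $\mathbb{S}\times\mathbb{S}$ that extend holomorphically in $\theta$ to a strip around the real axis, with $h,\partial_th,\dots,\partial_t^kh$ jointly continuous there. It is closed under $\partial_\theta$. Let $k(j)$ be the least nonnegative integer with
$$
k(j)\ge\frac{j-2}{n}-\frac12 .
$$
Then $k(j)$ is nondecreasing in $j$, and
\begin{equation}\label{k}
k(j)\ge1,\quad k(j-n)=k(j)-1\qquad\mbox{for }j>2+n/2 .
\end{equation}
Call $H(\theta,r,t)$ \emph{admissible} if, for $\theta$ in a strip and all large complex $r$, it is continuous, holomorphic in $(\theta,r)$, and has a Laurent expansion
$$
H=\frac{r^{2n+2}}{2n+2}+\sum_{j=-\infty}^{2n+1}r^jh_j(\theta,t),\qquad h_j\in\mathcal A^{k(j)} .
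$$
The hypothesis of Theorem \ref{B} reads $p_i\in C^{k(i+1)}(\mathbb{S})$, so (\ref{H0}) is admissible. The next proposition is the averaging procedure of \cite{DZ} in this class.

\begin{proposition}\label{Prop}
There is a canonical change of variables near $r=\infty$, of period $1$ in $t$, which takes (\ref{H0}) to an admissible Hamiltonian whose coefficients $h_j$ are independent of $\theta$ for all $j>2+n/2$. It changes $\theta$ and $\log r$ by $O(1/r)$.
\end{proposition}

\Proof Let $H$ be admissible, let $2+n/2<j\le2n+1$, and suppose that $h_l$ is independent of $\theta$ for $l>j$. It suffices to obtain the same for $l\ge j$. Put
$$
s(\theta,t)=\int_0^\theta\big([h_j](t)-h_j(\eta,t)\big)\,d\eta\ \in\mathcal A^{k(j)}\subset\mathcal A^1 .
$$
Define new variables $(\vartheta,R)$, with action $\tilde I=R^{n+2}/(n+2)$, by the generating function $\tilde I\theta+R^{j-n}s(\theta,t)$. Writing $\varepsilon=R^{j-2n-2}$, which is a negative power of $R$, we have
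$$
r=R\,\big(1+(n+2)\,\varepsilon\,s_\theta(\theta,t)\big)^{1/(n+2)},\qquad
\vartheta=\theta+(j-n)\,\varepsilon\,s(\theta,t).
$$
By the implicit function theorem, $\theta-\vartheta$ and $r/R-1$ are holomorphic in $(\vartheta,\varepsilon)$, for small $\varepsilon$ and $\vartheta$ in a narrower strip, and are $C^1$ in $t$. They vanish at $\varepsilon=0$, and their Taylor coefficients in $\varepsilon$ are polynomials in $s,s_\theta,s_{\theta\theta},\dots$, evaluated at $(\vartheta,t)$. The real map $(\vartheta,1/R)\mapsto(\theta,1/r)$ fixes the circle $1/R=0$ pointwise and has Jacobian $1$ on it. It is therefore a diffeomorphism near that circle.

The new Hamiltonian is $\tilde H=H(\theta,r,t)+R^{j-n}s_t(\theta,t)$. Since $R^{2n+1}\varepsilon=R^{j-1}$, substitution gives
$$
\tilde H=H(\vartheta,R,t)+R^js_\theta(\vartheta,t)+O(R^{j-1}).
$$
So the coefficients of index $l>j$ are unchanged, and $h_j$ is replaced by $[h_j]$. For $l<j$, the coefficient of $R^l$ is a polynomial in the following functions and their $\theta$-derivatives: $s$, the $h_m$ with $m\ge l$, and, only if $l\le j-n$, also $s_t$. All of these belong to $\mathcal A^{k(l)}$, by the monotonicity of $k$ and by (\ref{k}). Hence $\tilde H$ is admissible.\qed

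Denote the final variables by $(\theta,r)$ again and set $\omega=r^n$. Then (\ref{Ham}) reads
\begin{equation}\label{freq}
\dot\theta=\omega+\sum_{j\le2n+1}j\,\omega^{(j-n-2)/n}h_j,\qquad
\dot\omega=-n\sum_{j\le2+n/2}\omega^{(j-2)/n}\,\partial_\theta h_j .
\end{equation}
Collect the negative powers of $\omega$ in $E_1$ and $E_2$. The other terms of the first sum have $n+2\le j\le2n+1$. Their exponents lie in $[0,1)$, and their coefficients are $C^1$ functions of $t$ alone. The other terms of the second sum have exponents in $[0,\frac12]$ and mean zero. So for small $\rho$ and large $\omega_*$, (\ref{freq}) is a system (\ref{S}) with all $\sigma_j\le\frac12$.

Next we check the intersection property. As $p_i\in C^1$ for $i>n$, the function
$$
V=K+\frac{y^2}{2}+\frac{x^{2n+2}}{2n+2}+\sum_{i>n}\frac{p_i(t)x^{i+1}}{i+1},
$$
which is comparable to $1+y^2+x^{2n+2}$ for a large constant $K$, satisfies
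$$
|\dot V|=\Big|\sum_{i>n}\frac{\dot p_ix^{i+1}}{i+1}-y\sum_{i\le n}p_ix^i\Big|\le CV
$$
along solutions of Eq.(\ref{Duffing}). Hence all solutions exist on $\mathbb{R}$, and the maps $\Phi_t$ from time $0$ to time $t$ are area preserving homeomorphisms of the $(x,y)$-plane. A closed curve $\omega=\psi(\theta)$ and its image under the time-one map of (\ref{freq}) correspond to two Jordan curves $\Gamma$ and $\Phi_1\Gamma$ around the origin. If they were disjoint, one would lie strictly inside the other. This is impossible, because they enclose the same area.

Theorem \ref{A} now provides $\Phi_1$-invariant Jordan curves which surround the origin and lie outside arbitrarily large discs. Any initial point therefore belongs to the compact region $Q$ bounded by one of them, and $\Phi_1Q=Q$. By periodicity its solution stays for all $t\in\mathbb{R}$ in the compact set $\bigcup_{0\le t\le1}\Phi_tQ$.

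Finally, each of these curves has a parametrization $\gamma:\mathbb{S}\to\mathbb{R}^2$ with $\Phi_1\gamma(\xi)=\gamma(\xi+\alpha)$ and $\alpha$ irrational. The continuous function $U(\xi,t)=\Phi_t\gamma(\xi-\alpha t)$ has period $1$ in both variables. So the solutions $\Phi_t\gamma(\xi)=U(\xi+\alpha t,t)$ are quasi-periodic with frequencies $(\alpha,1)$. Theorem \ref{B} is proved.\qed

\section{The proof of Theorem \ref{C}}

Put
$$
\sigma=\frac{i-1}{n}\in\Big(\frac12,1\Big),\qquad\delta=\frac1{b+1},\qquad\mu=\frac{1+3\delta}{2}.
$$
The condition on $b$ says that $3\delta<2\sigma-1<4\delta$. Hence $b>2$ and
\begin{equation}\label{exp}
0<2(\sigma-\mu)<\delta .
\end{equation}
No averaging is needed here. By (\ref{Ham}) and (\ref{H0}), the equation in the variables $\theta$ and $\omega=r^n$ is
$$
\dot\theta=\omega+O(|\omega|^{\sigma-1}),\qquad\dot\omega=\omega^\sigma p(t)F(\theta),\qquad F=-\frac na\,X^iX' .
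$$
This is a system (\ref{S}) with $\omega_N=N$ and $\Theta_N=Nt$. If $F=\sum_{m\ne0}F_me(m\theta)$, then
\begin{equation}\label{W}
W_N(\varphi,t)=N^\sigma\sum_{m\ne0}F_m\,e(m\varphi)\,A(mN,1-t),
\end{equation}
where
$$
A(\xi,u)=\int_u^1s\,\sin(2\pi s^{-b})\,e(-\xi s)\,ds,\qquad A(-\xi,u)=\overline{A(\xi,u)} .
$$

We use van der Corput's estimate and the stationary phase formula \cite[Chapter VIII, \S1]{Stein}. Let $g$ and $\psi$ be smooth on a compact interval $L$, with $\psi$ real and $\psi''>0$. As $\lambda\to+\infty$, the integral of $g\,e(-\lambda\psi)$ over a subinterval of $L$ is $O(\lambda^{-1/2})$, uniformly in the subinterval. If $\psi'$ vanishes at an interior point $\eta_0$, the integral over $L$ has modulus $|g(\eta_0)|(\lambda\psi''(\eta_0))^{-1/2}+O(\lambda^{-1})$.

\begin{lemma}\label{chirp}
Let $s_\xi=(b/\xi)^\delta$. For large $\xi>0$,
$$
\sup_{2s_\xi\le u\le1}|A(\xi,u)|\le C\xi^{-1},\quad
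\sup_{0\le u\le1}|A(\xi,u)|\le C\xi^{-\mu},\quad
|A(\xi,0)|\ge c\,\xi^{-\mu}.
$$
\end{lemma}

\Proof Up to a factor of modulus $\frac12$, the integrand is $s\,e(-\psi_-)-s\,e(-\psi_+)$ with $\psi_\pm=\xi s\pm s^{-b}$. The derivatives $\psi_\pm'=\xi\,(1\mp(s_\xi/s)^{b+1})$ are monotone. Moreover $\psi_-'\ge\xi$ everywhere, and $|\psi_+'|\ge\xi/2$ outside $[s_\xi/2,2s_\xi]$. By one integration by parts these portions contribute $O(\xi^{-1})$, uniformly in $u$. This proves the first bound.

With $s=s_\xi\eta$ and $\lambda=\xi s_\xi$, the remaining portion is
$$
s_\xi^2\int\eta\;e\big(-\lambda(\eta+\eta^{-b}/b)\big)\,d\eta .
$$
It is taken over a subinterval of $[\frac12,2]$, and over all of $[\frac12,2]$ when $u=0$. The phase $\eta+\eta^{-b}/b$ has positive second derivative and a critical point at $\eta=1$. Since $s_\xi^2\lambda^{-1/2}$ is a constant times $\xi^{-\mu}$ and $\mu<1$, the other two bounds follow.\qed

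By (\ref{W}) and Lemma \ref{chirp}, $w_N(t)\le CN^{\sigma-1}$ for $t\le1-2s_N$, and $w_N(t)\le CN^{\sigma-\mu}$ on all of $[0,1]$. In view of (\ref{exp}),
$$
\|w_N\|^2\le C\big(N^{2\sigma-2}+N^{2(\sigma-\mu)-\delta}\big)\to0 .
$$
So Lemma \ref{map} applies to all large $N$. With $K_N=W_N(\cdot,1)$, the time-one map on the real strip $\theta\in\mathbb{R}$, $|\omega-N|\le2$ is
\begin{equation}\label{std}
\theta(1)=\theta(0)+\omega(0)+o(1),\qquad\omega(1)=\omega(0)+K_N(\theta(1))+o(1).
\end{equation}
The function $K_N$ is real and has mean zero. As $F\not\equiv0$, one of its Fourier coefficients has modulus at least $cN^{\sigma-\mu}$. Therefore $\max K_N$ and $-\min K_N$, which are both at least $\frac12\int_0^1|K_N|$, tend to $+\infty$.

Call a path an \emph{$N$-crossing} if it joins the two edges of the strip $|\omega-N|\le2$ within the strip, and its $\theta$-coordinate stays in an interval of length $1$. We claim that for large $N$ the image of any $N$-crossing has a subpath which is an $(N+1)$-crossing.

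Indeed, by (\ref{std}) the values of $\theta(1)$ at the two ends differ by at least $4-1-o(1)>2$. So on some subpath $\theta(1)$ runs between a minimum point and a maximum point of $K_N$, at distance at most $1$, without leaving the interval between them. By (\ref{std}) again, $\omega(1)<N-1$ at one end of this subpath and $\omega(1)>N+3$ at the other. It therefore contains an $(N+1)$-crossing.

Start from the segment $\theta=0$, $|\omega-N_1|\le2$, with $N_1$ large. The claim yields a decreasing sequence of closed subsegments, the $k$th of which is carried to an $(N_1+k)$-crossing at time $k$. The solution through a common point satisfies $|\omega(k)-N_1-k|\le2$ for all $k\ge0$. By Lemma \ref{map}, $\omega(t)/t\to1$ as $t\to+\infty$, and hence $|x(t)|+|\dot x(t)|\to\infty$. Theorem \ref{C} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Bombieri} E. Bombieri, A note on the large sieve, Acta Arith. 18 (1971) 401--404.

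\bibitem{DZ} R. Dieckerhoff, E. Zehnder, Boundedness of solutions via the twist-theorem, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 14 (1987) 79--95.

\bibitem{LL} S. Laederich, M. Levi, Invariant curves and time-dependent potentials, Ergodic Theory Dynam. Systems 11 (1991) 365--378.

\bibitem{Lai} S. Lai, Sharp thresholds for global boundedness in the Dieckerhoff--Zehnder equation, arXiv:2612.16416 (2026).

\bibitem{LY} M. Levi, J. You, Oscillatory escape in a Duffing equation with a polynomial potential, J. Differential Equations 140 (1997) 415--426.

\bibitem{LLS} X. Li, B. Liu, Y. Sun, The large twist theorem and boundedness of solutions for polynomial potentials with $C^1$ time dependent coefficients, arXiv:1705.02725 (2017).

\bibitem{Littlewood} J. E. Littlewood, Some Problems in Real and Complex Analysis, Heath, Lexington, MA, 1968.

\bibitem{Liu} B. Liu, Boundedness for solutions of nonlinear periodic differential equations via Moser's twist theorem, Acta Math. Sinica (N.S.) 8 (1992) 91--98.

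\bibitem{Morris} G. R. Morris, A case of boundedness in Littlewood's problem on oscillatory differential equations, Bull. Austral. Math. Soc. 14 (1976) 71--93.

\bibitem{Moser} J. Moser, On invariant curves of area-preserving mappings of an annulus, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962) 1--20.

\bibitem{SM} C. L. Siegel, J. K. Moser, Lectures on Celestial Mechanics, Springer, Berlin, 1971.

\bibitem{Stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals, Princeton University Press, Princeton, 1993.

\bibitem{Wang} Y. Wang, Unboundedness in a Duffing equation with polynomial potentials, J. Differential Equations 160 (2000) 467--479.

\bibitem{WY} Y. Wang, J. You, Boundedness of solutions for polynomial potentials with $C^2$ time dependent coefficients, Z. Angew. Math. Phys. 47 (1996) 943--952.

\bibitem{Yuan98} X. Yuan, Invariant tori of Duffing-type equations, J. Differential Equations 142 (1998) 231--262.

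\bibitem{Yuan17} X. Yuan, Boundedness of solutions for Duffing equation with low regularity in time, arXiv:1705.02881 (2017).

\end{thebibliography}

\end{document}
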